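\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\Lbar}{\overline{\Lambda}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{Refined ramification and the local Leopoldt problem
in degree $p^2$}
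\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a local field with odd residue characteristic $p$, and let
$L/K$ be a totally ramified Galois extension of degree $p^2$. We
determine when $\OO_L$ is free over its associated order, assuming only
that $\OO_L$ is an indecomposable Galois module, which is automatic in
characteristic $p$. No Galois scaffold is assumed. The answer is given
in terms of $v_K(p)$, the ramification breaks, and one refined break. In
characteristic $p$ we also show that the numerical freeness criterion
known for extensions with a scaffold is necessary for every ideal in
every totally ramified Galois $p$-extension.
\end{abstract}

\section{Introduction}

Let $K$ be complete with respect to a discrete valuation, with perfect
residue field $\F$ of characteristic $p$. Let $L/K$ be a totally
ramified Galois extension of degree $p^n$, with group $G$. The only
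order in $K[G]$ over which $\OO_L$ can be free is its associated order
$\A=\{\gamma\in K[G]:\gamma\OO_L\subset\OO_L\}$. The local Leopoldt
problem asks when $\OO_L$ is in fact free over $\A$.

For $n=1$ this was settled in 1972 in characteristic $0$
\cite{BF,BBF}, and later in characteristic $p$ \cite{aiba,lettl}. Unless
the ramification is almost maximal, $\OO_L$ is free exactly when the
least residue of the ramification break modulo $p$ divides $p-1$. Martel
\cite{martel} treated biquadratic extensions of $2$-adic fields. For
$n=2$ and $p$ odd the answer has been known only for special classes of
extensions. Let $h$ be the least nonnegative residue modulo $p^2$ of the
larger lower break. Freeness is equivalent to $h\mid p^2-1$ for certain
Kummer extensions \cite{miyata,QJM}, and for extensions with a
sufficiently precise Galois scaffold \cite{p2,bce,KS}. Most extensions,
however, have no scaffold. Byott \cite{ideals} and Bondarko
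\cite{bon1,bon2,bon3} found general obstructions to freeness. In
particular Bondarko proved, under extra hypotheses, that an abelian
extension containing a free ideal is semistable, and gave a
counterexample in the absence of these hypotheses \cite{bon3}.
Semistability is equivalent to the existence of a Galois scaffold
\cite{semi}. More recently, Bondarko, Ladny and Pimenov \cite{BLP}
computed the filtration that the valuation of $L$ induces on $K[G]$ for
$C_p^2$-extensions whose breaks are distinct modulo $p^2$.

The usual breaks do not suffice to describe Galois module structure, and
this led Byott and Elder \cite{new,necessity} to introduce refined
breaks. Elder and Keating \cite{EK} recast these in terms of the
smallest amount by which an element of the group algebra shifts
valuations. Both definitions use truncated powers with exponents coming
from the residue field.

In this paper we allow the exponent to range over $K$, as in Elder's
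construction of scaffolds \cite{scaf}. For $n=2$ and $p$ odd we show that
the resulting refined break is the one further invariant needed to solve
the Leopoldt problem. Let $\delta$ be the amount by which this break
falls short of its natural upper bound. Then $\delta=0$ if and only if
$L/K$ has a scaffold. Our main result, Theorem~\ref{main}, says that in
characteristic $p$ the ring $\OO_L$ is free in exactly three situations:
when $\delta=0$ and $h\mid p^2-1$, when $(h,\delta)=(p-1,1)$, and when
$(p,h,\delta)=(5,2,3)$. In characteristic $0$ there are exactly two
more, both close to maximal ramification. All five occur. In
Corollary~\ref{explicit} the criterion in characteristic $p$ is read off
from Artin-Schreier equations. For arbitrary $n$ and $G$,
Theorem~\ref{general} shows that in characteristic $p$ the criterion of
Byott, Childs and Elder \cite{bce} remains necessary when there is no
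scaffold.

In characteristic $0$ we assume that $\OO_L$ is an indecomposable
$\OO_K[G]$-module. For finite extensions of $\Q_p$, Vostokov's
decomposability criterion \cite{vost} shows that this excludes only
extensions whose different is divisible by $p^2$. These are the almost
maximally ramified cyclic extensions, for which we refer to \cite{bert}.

\section{A necessary condition in every degree}

Let $t$ be a uniformizer of $K$, let $v_L$ be the normalized valuation
of $L$, and let $\M_L^{d_{L/K}}$ be the different. We write $\A(I)$ for
the associated order of a fractional ideal $I$, and call $I$ free if it
is free over $\A(I)$. If $\ch(K)=p$ then $K[G]$ is a local ring, so every
ideal is an indecomposable $\OO_K[G]$-module. The following lemma is of a
standard type (cf.\ \cite{ideals,bon1}).

\begin{lemma} \label{gen}
Suppose $I=\M_L^r$ is indecomposable and free. Let $\rho\in L$ satisfy
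$r\le v_L(\rho)<r+p^n$ and $v_L(\rho)\equiv-d_{L/K}-1\pmod{p^n}$. Then
$I=\A(I)\rho$.
\end{lemma}

\begin{proof}
The order $\A(I)$ has no nontrivial idempotents, so it is local. Hence
$I$ has a unique maximal submodule, which must be the kernel of the map
$I\to\Tr(I)/t\Tr(I)$ induced by $\Tr=\Tr_{L/K}$. We have
$\Tr(\M_L^j)=\M_K^{\lfloor(j+d_{L/K})/p^n\rfloor}$ for all $j$
\cite[III, \S3]{cl}. Thus $\Tr(I)=\Tr(\rho\OO_L)\ne\Tr(\rho\M_L)$, and
$\rho$ is not in the kernel.
\end{proof}

Let $b_1\le\dots\le b_n$ be the lower ramification breaks, counted with
multiplicity. Given $r\in\Z$, define $b$ by $r\le b<r+p^n$ and
$b\equiv-d_{L/K}-1\pmod{p^n}$. For $s\in\Sigma=\{0,\dots,p-1\}^n$ put
\[\bb(s)=\sum_{i=1}^ns_ip^{n-i}b_i,\qquad
d(s)=\left\lfloor\frac{\bb(s)+b-r}{p^n}\right\rfloor.\]

\begin{theorem} \label{general}
Let $\ch(K)=p$ and let $L/K$ be any totally ramified Galois extension of
degree $p^n$. If $\M_L^r$ is free then $d(s+s')\ge d(s)+d(s')$ whenever
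$s$, $s'$ and $s+s'$ lie in $\Sigma$.
\end{theorem}

\begin{proof}
Refine the ramification filtration to a chief series of $G$, with fixed
fields $K=K_0\subset\dots\subset K_n=L$. Then $K_i/K_{i-1}$ has break
$b_i$. Choose an Artin-Schreier generator $x_i$ for this extension with
$v_{K_i}(x_i)=-b_i$, and $\sigma_i\in\Gal(L/K_{i-1})$ with
$\sigma_ix_i=x_i+1$. Since $\sigma_i$ is central in $\Gal(K_i/K)$, we have
$(\sigma-1)x_i\in K_{i-1}$ for all $\sigma\in G$. The monomials
$x^u=\prod x_i^{u_i}$, for $u\in\Sigma$, have valuations $-\bb(u)$, and
these are distinct modulo $p^n$. Let $m=(p-1,\dots,p-1)$. Since
$d_{L/K}+1=\bb(m)+p^n$, there is $q$ with $v_L(t^qx^m)=b$. The elements
$\rho_s=t^{q-d(s)}x^{m-s}$ form an $\OO_K$-basis of $\M_L^r$.

Order $\Z^n$ lexicographically, comparing last coordinates first, and
let $1_i$ be the $i$th standard basis vector. Then $(\sigma_i-1)x^u$ is
$u_ix^{u-1_i}$ plus a $K$-linear combination of basis monomials with
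exponents less than $u-1_i$. So
$\Delta^{(s)}=\prod(\sigma_i-1)^{s_i}$ satisfies
\[\Delta^{(s)}x^u=\Big(\prod_is_i!\binom{u_i}{s_i}\Big)x^{u-s}
+(\text{terms with exponent}<u-s).\]
Taking $u=m$ shows that the $\Delta^{(s)}$, $s\in\Sigma$, form a basis of
$K[G]$. By Lemma~\ref{gen} there is
$\gamma=\sum c_u\Delta^{(u)}\in\A(\M_L^r)$ with $\gamma\rho_0=\rho_s$.
Comparing leading terms, we see that $s$ is the least $u$ with
$c_u\ne0$, and that $v_K(c_s)=-d(s)$. Hence the leading term of
$\gamma\rho_{s'}$ is a unit times $t^{q-d(s)-d(s')}x^{m-s-s'}$. Since
$\gamma\rho_{s'}\in\M_L^r$, the inequality follows.
\end{proof}

\begin{remark}
These inequalities are the condition ``$w(s)=d(s)$ for all $s$'' of
\cite[Theorem 3.1]{bce}, where they are shown to be equivalent to
freeness if $L/K$ has a scaffold of precision at least $2p^n-1$.
\end{remark}

\section{A refined break in degree $p^2$}

From now on $p$ is odd, $[L:K]=p^2$, and $p\nmid b_2$. Let $\tau\in G$
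have order $p$ and break $b_2$, let $H=\langle\tau\rangle$, and choose
$\sigma\in G\smallsetminus H$. Put $\Delta=\tau-1$ and
$T=\sum_{i=0}^{p-1}\tau^i$. Let $M=L^H$, with uniformizer $\pi$. The
extension $M/K$ has break $b_1$, and $b_1\equiv b_2\pmod p$. Let $h$ be the
least nonnegative residue of $b_2$ modulo $p^2$, and set
\[\epsilon=v_L(p)-(p-1)b_2,\]
so that $\epsilon=\infty$ in characteristic $p$. One always has
$\epsilon\ge0$, with equality if and only if $p\mid b_2$
\cite[III, \S2]{FV}. If $\epsilon=0$ then the idempotent $T/p$ lies in
$\A$. So our assumption $p\nmid b_2$ holds whenever $\OO_L$ is
indecomposable. We will use the fact that if $g\in G$ has break $b$ and
$x\in L^\times$, then $v_L((g-1)x)\ge v_L(x)+b$, with equality if and only
if $p\nmid v_L(x)$.

As in \cite{bon2,EK}, for a $K$-linear map $\gamma:L\to L$ we set
\[\hat v_L(\gamma)=\min\{v_L(\gamma x)-v_L(x):x\in L^\times\}.\]
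For $\mu\in K$ let $\tau^{[\mu]}=\sum_{i=0}^{p-1}\binom\mu i\Delta^i$ be
the truncated power of \cite{new,scaf}.

\begin{definition}
The refined break $b_*$ and the deficiency $\delta$ are
\[b_*=\max\{\hat v_L(\sigma\tau^{[\mu]}-1):\mu\in K\},\qquad
\delta=pb_1-b_*.\]
\end{definition}

Taking $\mu=0$ gives $b_*\ge b_1$, and restricting to $M$ gives
$b_*\le pb_1$. Everything below holds for any choice of $\sigma$ and
$\tau$. We fix $\mu$ attaining the maximum, and put
$\Psi=\sigma\tau^{[\mu]}-1$.

\subsection{Coordinates}

Let $\theta\in L$ satisfy $v_L(\theta)\equiv b_2\pmod p$. Then
$v_L(\Delta^i\theta)=v_L(\theta)+ib_2$ for $0\le i<p$. Since
$T-\Delta^{p-1}\in p\Z[H]$ and $\epsilon>0$, we also have
$v_L(T\theta)=v_L(\theta)+(p-1)b_2$. After multiplying $\theta$ by an
element of $M$ we may therefore assume that $T\theta\in K$ and
$v_L(\theta)=-(p-1)h$. Let $\lambda=c\Delta$, where $c\in K$ and
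$v_L(c)=h-b_2$. The map $x\mapsto x(\theta)$ identifies the ring
\[N=M[H]=\bigoplus_{i=0}^{p-1}M\lambda^i\]
with $L$ as an $M[H]$-module. It carries the lattice
\begin{equation} \label{lattice}
\Lambda=\Big\{\sum_{i=0}^{p-1}m_i\lambda^i:v_L(m_i)\ge(p-1-i)h\Big\}
\end{equation}
onto $\OO_L$. Thus $\pi^{h+e}\lambda^i\in\Lambda$ if and only if
$pe+(i+1)h\ge0$.

We transport the action of $G$ to $N$ and put $\rho=\pi^h\in N$. This
corresponds to an element of $L$ with valuation
$h\equiv-d_{L/K}-1\pmod{p^2}$. By Lemma~\ref{gen}, if $\OO_L$ is
indecomposable then it is free if and only if
\begin{equation} \label{crit}
N=K[G]\rho,\quad\text{and}\quad
\gamma\rho\in\Lambda\ \Longrightarrow\ \gamma\Lambda\subset\Lambda
\quad\text{for all }\gamma\in K[G].
\end{equation}

For $0\le\eta\le\epsilon/(p-1)$ define
\[w_\eta\Big(\sum_{i=0}^{p-1}m_i\lambda^i\Big)
=\min_i\{v_L(m_i)+i(h+\eta)\}.\]
Then $w_0$ differs from $v_L$ by a constant. The relation $\tau^p=1$ reads
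\begin{equation} \label{rel}
\lambda^p=-\sum_{i=1}^{p-1}\binom pic^{p-i}\lambda^i.
\end{equation}
The value of $w_\eta$ on the $i$th term exceeds $p(h+\eta)$ by
$v_L(p)-(p-i)(b_2+\eta)$. This is nonnegative, and is zero only for $i=1$
and $\eta=\epsilon/(p-1)$. In particular
$w_\eta(xy)\ge w_\eta(x)+w_\eta(y)$.

For $x\in N$ let $x^\sigma$ be the result of applying $\sigma$ to the
coefficients of $x$. Then $\sigma$ acts on $N$ by $x\mapsto ux^\sigma$,
where $u(\theta)=\sigma(\theta)$. We have $w_0(u-1)\ge b_1$, and
$u\equiv1\pmod\lambda$ because $T\theta\in K$. Hence
\begin{equation} \label{Psi}
\Psi x=(x^\sigma-x)+zx^\sigma,\qquad
z=u\tau^{[\mu]}-1=\sum_{i=1}^{p-1}z_i\lambda^i,\quad z_i\in M.
\end{equation}
The map $x\mapsto x^\sigma-x$ raises $w_\eta$ by at least $pb_1$, and
$\Psi$ sends $1\in N$ to $z$. So $b_*=\min\{pb_1,w_0(z)\}$.

\begin{lemma} \label{z}
If $\delta=0$ then $w_0(z)>pb_1$. If $\delta>0$ then
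$w_0(z_1\lambda)=b_*<w_0(z-z_1\lambda)$ and $p\nmid v_M(z_1)$.
\end{lemma}

\begin{proof}
The values of $w_0$ on the nonzero terms $z_i\lambda^i$ are distinct and
prime to $p$. This proves the first statement. Suppose $\delta>0$, and
let $i$ be the index with $w_0(z_i\lambda^i)=b_*$. Then
$\hat v_L(\Psi-z_i\lambda^i)>b_*$.

Since $\tau^{[\mu]}-1=\sigma^{-1}(\Psi-(\sigma-1))$, we have
$w_0(\tau^{[\mu]}-1)\ge b_1$, and so $v_L(\mu)\ge b_1-b_2$. Hence a
polynomial in $\mu$ over $\Z_{(p)}$ of degree at most $j$ has valuation
at least $j(b_1-b_2)$. In the polynomial
\[(1+U+V+UV)^{[\mu]}-(1+U)^{[\mu]}(1+V)^{[\mu]}\]
every monomial $U^jV^k$ has $j+k\ge p$, and its coefficient has degree at
most $j+k$ in $\mu$. Since
$\Delta(xy)=\Delta(x)y+x\Delta(y)+\Delta(x)\Delta(y)$, it follows that
\[v_L\big(\tau^{[\mu]}(xy)-\tau^{[\mu]}(x)\tau^{[\mu]}(y)\big)
\ge v_L(xy)+pb_1\qquad(x,y\in L).\]
As $0<b_*<pb_1$, a uniformizer $\varpi$ of $L$ therefore satisfies
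$\Psi(\varpi^r)\equiv r\varpi^{r-1}\Psi(\varpi)$ modulo $\M_L^{r+b_*+1}$
for all $r\ge0$. Since $\hat v_L(\Psi)=b_*$, we get
$v_L(\Psi\varpi^r)=r+b_*$ whenever $p\nmid r$. But if $i\ge2$ and
$r\equiv-b_2\pmod p$ then $v_L(\lambda^i\varpi^r)>r+ih$. Hence $i=1$.

Suppose $p\mid v_M(z_1)$. Then there is $\mu'\in K$ with
$v_L(\mu')=b_*-b_2$ and $w_0(z_1\lambda+\mu'\Delta)>b_*$. The term of
$\tau^{[\mu+\mu']}-\tau^{[\mu]}$ involving $\Delta^j$ has
$w_0\ge b_*+(j-1)b_1$. So replacing $\mu$ with $\mu+\mu'$ in \eqref{Psi}
increases $w_0(z)$, contrary to the choice of $\mu$.
\end{proof}

When $\delta>0$ we define $a$ by $v_M(z_1)=b_1-a$. The lemma gives
\begin{equation} \label{a}
\delta=pa-h,\qquad a\ge1,\qquad a\not\equiv h\pmod p.
\end{equation}

\subsection{Symbols}

Let $0\le\eta\le\min\{\delta,\epsilon/(p-1)\}$. The graded rings
associated to the valuations on $M$ and $K$ are $B=\F[X^{\pm1}]$ and
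$B_0=\F[X^{\pm p}]$, where $X$ is the class of $\pi$. By \eqref{rel} the
graded ring associated to $w_\eta$ is
\[\Nbar=B[\lambda]/(\lambda^p-\kappa\lambda),\]
where $\kappa=0$ if $\eta<\epsilon/(p-1)$ and $\kappa\in B_0^\times$
otherwise. The leading forms of elements of $\Lambda$ span the $\F$-space
$\Lbar$ with basis $\{X^{h+e}\lambda^i:0\le i<p,\ pe+(i+1)h\ge0\}$.

For a nonzero $K$-linear map $\gamma:N\to N$ put
$\hat w_\eta(\gamma)=\min_{x\ne0}(w_\eta(\gamma x)-w_\eta(x))$. Then
$\gamma$ induces a nonzero $B_0$-linear map on $\Nbar$, homogeneous of
degree $\hat w_\eta(\gamma)$, which we call its symbol. Commuting maps
have commuting symbols, and a nonzero product of symbols is the symbol
of the product. The symbol of an element of $\A$ preserves $\Lbar$. For
$\eta=0$ these symbols are the ones used in \cite{bon2,BLP}. We will also
need positive $\eta$.

Let $D=X^{h+1}\frac{d}{dX}$, acting on the coefficients of elements of
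$\Nbar$. Then $D^p=0$. As $b_1\equiv h\pmod p$, there is $c'\in K$ such
that $x\mapsto c'(x^\sigma-x)$ has symbol $D$. Put $\Phi=c'\Psi$. By
\eqref{Psi} and Lemma~\ref{z}, the symbol of $\Phi$ is
\begin{equation} \label{symbol}
\overline\Phi=\begin{cases}
D&\text{if }\delta=0,\\
Z\lambda&\text{if }\eta<\delta,\\
D+Z\lambda&\text{if }\eta=\delta>0,
\end{cases}\qquad\text{where } Z=c_0X^{h-a}.
\end{equation}
The constant $c_0\in\F^\times$ can be chosen freely, by multiplying $c$
by a unit. Note that $B=B_0[Z]$ by \eqref{a}.

The next lemma will be applied to $N$, and also to the quotients
$N/\lambda N$ and $N/TN$. On these we define $w_\eta$ by the same
formula, using the $M$-bases $\{1\}$ and $\{1,\dots,\lambda^{p-2}\}$.

\begin{lemma} \label{adapt}
Let $V$ be one of these three modules, and suppose that $X^h$ generates
its graded module over $B_0[\overline\Phi,\lambda]$. Then $V=K[G]\rho$.
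Every $\gamma\in K[G]$ which is nonzero on $V$ has its symbol in
$B_0[\overline\Phi,\lambda]$, and satisfies
$\hat w_\eta(\gamma)=w_\eta(\gamma\rho)-w_\eta(\rho)$ on $V$.
\end{lemma}

\begin{proof}
Choose monomials $\gamma_j$ in $\Phi$ and $\lambda$ such that the
corresponding monomials in $\overline\Phi$ and $\lambda$ send $X^h$ to a
$B_0$-basis of the graded module. Then the $\gamma_j\rho$ form a basis of
$V$, and for $c_j\in K$ we have
\[w_\eta\Big(\sum c_j\gamma_j\rho\Big)-w_\eta(\rho)
=\min_j\{v_L(c_j)+\hat w_\eta(\gamma_j)\}
\le\hat w_\eta\Big(\sum c_j\gamma_j\Big).\]
Since $K[G]$ is commutative, the action of $\gamma$ on $V$ is determined
by $\gamma\rho$. So $\gamma$ acts as some $\sum c_j\gamma_j$, and the lemma
follows.
\end{proof}

Take $\eta=0$. If $\delta=0$ then the elements
$D^i\lambda^jX^h=i!\,h^iX^{(i+1)h}\lambda^j$ with $0\le i,j<p$ form a basis
of $\Nbar$. Hence for $\gamma=\sum_{0\le i,j<p}c_{ij}\Phi^i\lambda^j$ we
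have
\begin{equation} \label{scaf}
\hat v_L(\gamma)=w_0(\gamma\rho)-w_0(\rho)
=\min_{i,j}\{v_L(c_{ij})+(pi+j)h\}.
\end{equation}
If $\delta>0$ then $\Phi^l\lambda^{p-1-l}$ has symbol $Z^l\lambda^{p-1}$
for $0\le l<p$. So in this case
\begin{equation} \label{mult}
\text{for each $f\in\Z$, some element of $K[G]$ has symbol }
X^f\lambda^{p-1}.
\end{equation}

\begin{prop} \label{iff}
The extension $L/K$ has a Galois scaffold of precision at least $1$, in
the sense of \cite{bce}, if and only if $\delta=0$.
\end{prop}

\begin{proof}
If $\delta=0$ then $\Psi$ and $\Delta$, together with the elements
$t^k\Psi^i\Delta^j\rho$ for $k\in\Z$ and $0\le i,j<p$, form a scaffold.
Conversely, a scaffold yields a basis of $K[G]$ whose members attain
their smallest shifts at $\rho$, and these shifts are distinct modulo
$p^2$ \cite[\S2]{bce}. So no element of $K[G]$ has a symbol that kills
$X^h$. Now $c^{p-1}T\Phi$ has symbol $D\lambda^{p-1}$, because $Tz=0$. If
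$\delta>0$ then \eqref{mult} gives an element with symbol
$(D-hX^h)\lambda^{p-1}$, and this kills $X^h$.
\end{proof}

\section{The criterion for freeness}

\begin{theorem} \label{main}
Let $p$ be odd and let $L/K$ be a totally ramified Galois extension of
degree $p^2$. If $\ch(K)=0$ assume that $\OO_L$ is an indecomposable
$\OO_K[G]$-module. Then $\OO_L$ is free over its associated order if and
only if at least one of the following holds:
\begin{enumerate}[(i)]
\item $\delta=0$ and $h\mid p^2-1$.
\item $h=p-1$ and $\delta=1$.
\item $p=5$, $h=2$ and $\delta=3$.
\item $\ch(K)=0$ and $v_L(p)-(p-1)b_2=2p-1$.
\item $\ch(K)=0$, $p=3$ and $v_L(3)-2b_2=7$.
\end{enumerate}
In these cases every element of valuation $h$ is a free generator.
\end{theorem}

The last assertion is Lemma~\ref{gen}. We divide the rest of the proof
into four cases, and keep the hypotheses of the theorem throughout.

\subsection{The case $\delta=0$}

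Semistable extensions are studied in \cite{bon2}, and the divisibility
condition below goes back to \cite{QJM}. We give a short direct proof,
which needs no bound on the precision of the scaffold.

\begin{prop} \label{case1}
If $\delta=0$ then $\OO_L$ is free if and only if $h\mid p^2-1$.
\end{prop}

\begin{proof}
By \eqref{crit} and \eqref{scaf}, $\OO_L$ is free if and only if
$\mathfrak B=\{\gamma\in K[G]:\hat v_L(\gamma)\ge-h\}$ is a ring.

Suppose $gh=p^2-1$. For $\xi\in K^\times$ give the monomial
$\gamma=\xi\Phi^i\lambda^j$ the weight $\omega=gv_K(\xi)+pi+j$, and call it
reduced if $i,j<p$. A reduced monomial satisfies
$p^2\omega=g\hat v_L(\gamma)+pi+j$, so it lies in $\mathfrak B$ if and only
if $\omega\ge0$. Since $D^p$ and $\lambda^p$ vanish on $\Nbar$, we have
$\hat v_L(\Phi^p)>p^2h$ and $\hat v_L(\lambda^p)>ph$. Hence the reduced
monomials occurring in $\Phi^p$ have weight at least $p^2$, and those
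occurring in $\lambda^p$ have weight at least $p$. So we can reduce any
monomial, first in $\Phi$ and then in $\lambda$ by \eqref{rel}, without
lowering weights. Thus $\mathfrak B$ is a ring.

Conversely, suppose $\mathfrak B$ is a ring. Define a permutation $\phi$
of $\{1,\dots,h-1\}$ by $p\phi(r)\equiv r\pmod h$, and put
\[j(r)=\frac{p\phi(r)-r}h=\left\lfloor\frac{p\phi(r)}h\right\rfloor,
\qquad i(r)=j(\phi(r)).\]
Then $(pi(r)+j(r))h\equiv-r\pmod{p^2}$. Suppose that $\phi$ and $\phi^2$
both reverse the order of a pair $r'<r$. Then $i(r)\le i(r')$ and
$j(r)\le j(r')$. Suitable $K$-multiples of $\Phi^{i(r)}\lambda^{j(r)}$ and
$\Phi^{p-1-i(r')}\lambda^{p-1-j(r')}$ have $\hat v_L$ equal to $-r$ and
$r'-h$. They lie in $\mathfrak B$, but their product is reduced and has
$\hat v_L<-h$, which is impossible.

So on every pair where the orderings defined by $r$ and $\phi(r)$
disagree, the orderings defined by $\phi(r)$ and $\phi^2(r)$ also
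disagree. These two sets of pairs have the same size, since $\phi$ maps
the second onto the first. They are therefore equal. Thus $\phi^2$
preserves order, so it is the identity, and $p^2\equiv1\pmod h$.
\end{proof}

\subsection{The case $\delta>0$ and $h>p$}

\begin{prop} \label{case2}
If $\delta>0$ and $h>p$ then $\OO_L$ is not free.
\end{prop}

\begin{proof}
Take $\eta=0$. By \eqref{mult} there is $\gamma\in K[G]$ with symbol
$X^{-h}\lambda^{p-1}$. Then $\gamma\rho$ corresponds to a unit of $\OO_L$.
We have $\pi^{h-1}\in\Lambda$, but $\gamma(\pi^{h-1})$ has leading form
$X^{-1}\lambda^{p-1}\notin\Lbar$. So \eqref{crit} fails.
\end{proof}

In the two remaining cases $\delta>0$ and $h<p$. Write
$\epsilon=p^2\ell-(p-1)h$, where $\ell$ is a positive integer or $\infty$.
By \eqref{a} we have
\begin{equation} \label{ell}
\epsilon-(p-1)\delta=p\,\big(p\ell-(p-1)a\big).
\end{equation}

\subsection{The case $h<p$ and $\epsilon<(p-1)\delta$}

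\begin{prop} \label{case3}
Suppose $h<p$ and $\epsilon<(p-1)\delta$. Then $\OO_L$ is free if and only
if $\ell=1$ and either $h=p-1$ or $(p,h)=(3,1)$.
\end{prop}

\begin{proof}
Here $\ch(K)=0$, so $N=M\times N'$ as $K[G]$-modules, where
$M=N/\lambda N$ has its usual Galois action and $N'=N/TN$. Take
$\eta=\epsilon/(p-1)$, so that $w_\eta(\lambda)=p^2\ell/(p-1)$. On $M$ the
symbol of $\Phi$ is $D$. The graded ring of $N'$ is
$B[\lambda]/(\lambda^{p-1}-\kappa)$. There $\lambda$ is invertible and
$\Phi$ has symbol $Z\lambda$, so these two elements generate the graded
ring over $B_0$. Hence Lemma~\ref{adapt} applies to both $M$ and $N'$, and
the symbols of elements of $K[G]$ on $N'$ are multiplications.

Let $\Lambda'$ consist of the elements $x=\sum_{i\le p-2}x_i\lambda^i$ of
$\Lambda$, and identify it with its image in $N'$. We have
$\Lambda=\Lambda'\oplus\OO_Mc^{p-1}T$, and the constant term $pc^{p-1}$ of
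$c^{p-1}T$ has $M$-valuation $p\ell$. Therefore
\begin{equation} \label{glue}
\Lambda=\{(m,x)\in M\times\Lambda':m\equiv x_0\pmod{\M_M^{p\ell}}\}.
\end{equation}

Suppose $\OO_L$ is free, and write $kh=1+pq$ with $1\le k<p$. We claim that
$k<p/2$ implies $h=1$. The element $x=\pi^{h-q}\lambda^{k-1}$ lies in
$\Lambda'$, so $x=\gamma\rho$ with $\gamma\in\A$. On $N'$ the symbol of
$\gamma$ is $X^{-q}\lambda^{k-1}$, so $\gamma x$ has leading form
$X^{h-2q}\lambda^{2k-2}$. If $k<p/2$ this forces
$0\le-2pq+(2k-1)h=2-h$. Since $h=2$ gives $k=(p+1)/2$, the claim follows.

Next take $\gamma\in\A$ with $\gamma\rho=\pi^{h+1}$. Its symbol on $N'$ is
$X$. Its symbol on $M$ is a $B_0$-multiple of $D^k$ which sends $X^h$ to
$X^{h+1}$, and hence sends $X^{h+1}$ to $\binom{2k}kX^{h+2}$. If
$p\ell\ge h+3$ then \eqref{glue}, applied to $\gamma(\pi^{h+1})$, gives
$\binom{2k}k\equiv1\pmod p$. This requires $1<k<p/2$, contrary to the
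claim. So $\ell=1$ and $h\ge p-2$. If $h=p-2$ then $k=(p-1)/2$, and the
claim gives $(p,h)=(3,1)$.

Conversely, suppose that $\ell=1$ and that $h=p-1$ or $(p,h)=(3,1)$. Up to
a positive factor, $w_\eta(\pi^{h+e}\lambda^i)-w_\eta(\rho)$ is the integer
$(p-1)e+pi$, which we call the level. Each integer is the level of
exactly one monomial with $0\le i\le p-2$. Let $W_j\subset N'$ be the
$\OO_K$-span of the monomials of level at least $j$, and put $r=p-h$. In
both cases \eqref{lattice} gives $\Lambda'=\OO_K\rho+W_r$. The constant
term of an element of $W_r$ lies in $\M_M^{h+1}$, and that of an element of
$W_{2r}$ lies in $\M_M^p$. Put $\Lambda^+=\Lambda\cap(M\times W_r)$. Then
\eqref{glue} gives
\[\Lambda=\OO_K\rho+\Lambda^+,\qquad
\M_M^{h+2}\times W_{2r}\subset\Lambda^+\subset\M_M^{h+1}\times W_r.\]
If $\gamma\rho\in\Lambda^+$ then Lemma~\ref{adapt} shows that
$\gamma\Lambda^+\subset\M_M^{h+2}\times W_{2r}$. So \eqref{crit} holds.
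\end{proof}

\subsection{The case $h<p$ and $\epsilon\ge(p-1)\delta>0$}

\begin{prop} \label{case4}
Suppose $h<p$ and $\epsilon\ge(p-1)\delta>0$. Then $\OO_L$ is free if and
only if $a=1$ and either $h=p-1$ or $(p,h)=(5,2)$.
\end{prop}

We take $\eta=\delta$ and divide all degrees by $p$, so that $X$ has
degree $1$ and $\lambda$ has degree $a$. The symbol of $\Phi$ is
$\nabla=D+Z\lambda$. The proof requires two lemmas.

\begin{lemma} \label{small}
If $\OO_L$ is free then $a=1$ or $(a,h)=(2,p-1)$.
\end{lemma}

\begin{proof}
Suppose not. Take $\gamma\in\A$ with $\gamma\rho=\pi^{h+1}$. Its symbol
$\Gamma$ has some degree $g\le1$, and $\Gamma X^h$ is $X^{h+1}$ or $0$. Since
$\Gamma$ commutes with $\lambda$, we can write
$\Gamma=\sum_{m=0}^{p-1}P_m\lambda^m$ with $P_m\in\End_{B_0}(B)$
homogeneous of degree $g-ma$. Then $P_mX^h=0$ for $m\ge1$. Since $\Gamma$
commutes with $\nabla$, we have
\begin{equation} \label{comm}
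\sum_{m=0}^{p-1}\big([D,P_m]\lambda^m+[Z,P_m]\lambda^{m+1}\big)=0.
\end{equation}

We first show that $P_{p-1}=0$. As $\Gamma$ preserves $\Lbar$, we have
$P_{p-1}X^f=0$ for $h\le f<(p-1)a-g$. This range contains at least $p$
integers unless $(a,h,g)=(2,p-2,1)$, when it contains $p-1$. In that case
$X^{2p-3}P_{p-1}$ is diagonal in the basis $X^h,\dots,X^{h+p-1}$, with at
most one nonzero entry. The coefficient of $\lambda^{p-1}$ in
\eqref{comm} gives $[D,P_{p-1}]=-[Z,P_{p-2}]$. Taking traces over $B_0$,
we get
\begin{align*}
\tr(X^{2p-3}P_{p-1})&=\tr([X^{p-1},D]P_{p-1})
=\tr(X^{p-1}[D,P_{p-1}])\\
&=-\tr(X^{p-1}[Z,P_{p-2}])=0.
\end{align*}
So $P_{p-1}=0$ in this case as well.

Now \eqref{comm} says that $[D,P_0]=0$ and $[Z,P_{m-1}]=-[D,P_m]$ for
$1\le m<p$. If $P_m=0$ then $P_{m-1}$ commutes with $Z$, and so is
multiplication by an element of $B=B_0[Z]$. If $m\ge2$ this element kills
$X^h$, so it is $0$. By descending induction $\Gamma=P_0$ is a
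multiplication. Since $\Gamma\ne0$ it is multiplication by $X$, which does
not commute with $D$. This is a contradiction.
\end{proof}

We may now assume $a\le2$. Then $p\nmid a$, so \eqref{ell} is nonzero and
$\lambda^p=0$ in $\Nbar$. Since $\nabla\equiv D\pmod\lambda$, it follows
that Lemma~\ref{adapt} applies to $N$.

For $e\in\Z$ define $\nu(e)\in\{0,\dots,p-1\}$ by
$\nu(e)h\equiv e\pmod p$. Let $D_e$ be the $B_0$-multiple of $D^{\nu(e)}$
that sends $X^h$ to $X^{h+e}$. Then
\[D_eD_{e'}=\binom{\nu(e)+\nu(e')}{\nu(e)}D_{e+e'}.\]
The ring $R=B_0[D,\lambda]$ is a polynomial ring modulo $(D^p,\lambda^p)$,
and $\Nbar$ is free over $R$ with generator $X^h$. In $R$ we define
\[S_e=\sum_{m=0}^{p-1}\frac{\lambda^m}{m!}D_{e-ma}.\]

\begin{lemma} \label{test}
For $e,e'\in\Z$ there are $C_0,\dots,C_{p-1}\in\F$ such that
\[S_eS_{e'}=S_0\sum_{m=0}^{p-1}C_m\lambda^mS_{e+e'-ma}.\]
Suppose $\OO_L$ is free. Let $0\le i,i'<p$ be such that $r=pe+(i+1)h$ and
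$r'=pe'+(i'+1)h$ are nonnegative. Then $C_m=0$ whenever $m<p-i-i'$ and
$m\delta>r+r'-h$.
\end{lemma}

\begin{proof}
Let $\Gamma_e\in B_0[\nabla,\lambda]$ send $X^h$ to $X^{h+e}$. By
homogeneity we can write
$\Gamma_eX^{h+e'}=\sum_mC_m\lambda^mX^{h+e+e'-ma}$ with $C_m\in\F$. Choose
$c_0=-a$ in \eqref{symbol}, so that $Z=D(X^{-a})$, and let $E$ be
multiplication by $\sum_{m<p}(X^{-a}\lambda)^m/m!$. Then
$E\nabla E^{-1}=D$, so $E\Gamma_eE^{-1}\in R$. Since $EX^{h+e}=S_eX^h$ for
all $e$, we get $E\Gamma_eE^{-1}=S_e/S_0$. Applying $E$ to the formula for
$\Gamma_eX^{h+e'}$ now gives the identity.

If $\OO_L$ is free there is $\gamma\in\A$ with
$\gamma\rho=\pi^{h+e}\lambda^i$. By Lemma~\ref{adapt} its symbol is
$\lambda^i\Gamma_e$. Hence $\lambda^{i+i'}\Gamma_eX^{h+e'}\in\Lbar$. So if
$m<p-i-i'$ and $C_m\ne0$ then
\[0\le p(e+e'-ma)+(i+i'+m+1)h=r+r'-h-m\delta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{case4}]
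Suppose first that $a=1$, and let $W_j\subset N$ be the $\OO_K$-span of the
$\pi^{h+e}\lambda^i$ with $0\le i<p$ and $e+i\ge j$. By Lemma~\ref{adapt},
$\gamma\rho\in W_j$ implies $\gamma W_{j'}\subset W_{j+j'}$. If $h=p-1$ then
$\Lambda=W_0$. If $(p,h)=(5,2)$ then for $i=0,1,2,3,4$ the least values of
$e+i$ in $\Lambda$ are $0,1,1,2,2$, so
$W_2\subset\Lambda\subset\OO_K\rho+W_1$. In both cases \eqref{crit} holds.

Conversely, suppose that $\OO_L$ is free and that we are in neither of
these cases. By Lemma~\ref{small} and \eqref{a} there are four
possibilities. We exclude each with Lemma~\ref{test}.

\smallskip
(1) \emph{$a=2$ and $h=p-1$.} Here $p\ge5$ by \eqref{a}, and $\delta=p+1$.
Take $e=e'=-1$ and $i=i'=1$, so that $r=r'=p-2$. The lemma gives $C_1=0$.
But $\nu(-j)=j$ for $0\le j\le4$, so modulo $\lambda^2$ we have
\[S_{-1}^2\equiv2D_{-2}+8\lambda D_{-4},\qquad
S_0S_{-2}\equiv D_{-2}+7\lambda D_{-4}.\]
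Hence $C_0=2$ and $C_1=-6\ne0$.

\smallskip
(2) \emph{$a=1$, $h=2$ and $p\ge7$.} Here $\delta=p-2$. Take $e=1$, $i=0$,
$e'=-1$ and $i'=(p-1)/2$. Then $r+r'-h=p+1<2\delta$, so $C_2=0$. The values
of $\nu$ at $1,-1,-2,-3$ are $\frac{p+1}2,\frac{p-1}2,p-1,\frac{p-3}2$.
Hence $D_1D_{-1}=D_1D_{-2}=0$ and $D_1D_{-3}=-D_{-1}^2\ne0$. Modulo
$\lambda^3$ we get
\[S_1S_{-1}\equiv\lambda D_{-1}+\lambda^2D_{-2},\qquad
\lambda S_0S_{-1}\equiv\lambda D_{-1}+\lambda^2(D_{-2}+D_{-1}^2).\]
So $C_0=0$, $C_1=1$ and $C_2D_{-2}=-D_{-1}^2\ne0$.

\smallskip
(3) \emph{$a=1$ and $3\le h<p/2$.} Take $e=e'=-1$ and
$i=i'=\lfloor p/h\rfloor\ge2$. Then $0\le r<h<\delta$, so
\[S_{-1}^2\equiv C_0S_0S_{-2}\pmod{\lambda^{p-2i}}.\]
Since $p\ge ih+1$, we have $p-2i-h\ge(h-2)(i-1)-1\ge0$.

Suppose $C_0\ne0$. For $0\le m<h$ the coefficient of $\lambda^m$ expresses
$D_{-m-2}$ as an $\F$-linear combination of products $D_{-j}D_{-j'}$ with
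$j,j'\ge1$ and $j+j'=m+2$. By induction $D_{-h-1}$ is a multiple of
$D_{-1}^{h+1}$. But $h\nu(-1)\ge p-1$, so $D_{-1}^{h+1}=0$, while
$D_{-h-1}\ne0$.

Suppose $C_0=0$. The monomials $\lambda^mD^\nu$ occurring in $S_{-1}$ are
those with $m+\nu h\equiv-1\pmod p$. The least value of $m+\nu h$ is
$p-1$. Among the monomials attaining it, the one with largest $\nu$ is
$\lambda^{m_0}D^i$, where $m_0=p-1-ih\le h-2$. No other product of two of
these monomials can cancel its square. Moreover $2i<p$ and
$p-2i-2m_0=i(h-2)+1-m_0>0$. So $S_{-1}^2\not\equiv0\pmod{\lambda^{p-2i}}$,
a contradiction.

\smallskip
(4) \emph{$a=1$ and $p/2<h\le p-2$.} Here $2\le\delta=p-h<h$. Put
$q=\lfloor h/\delta\rfloor$ and take $e=e'=-q$ and $i=i'=q$. Then
$0\le r=h-q\delta<h/2$, so $S_{-q}^2\equiv0\pmod{\lambda^{p-2q}}$. The
monomials $\lambda^mD^\nu$ occurring in $S_{-q}$ are those with
$m+q\equiv\nu\delta\pmod p$. One of them has $\nu_0=\lceil q/\delta\rceil$
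and $m_0=\nu_0\delta-q$. Those with $\nu<\nu_0$ have $m\ge p-q$, and so
vanish modulo $\lambda^{p-2q}$. Now $(q+1)\delta\le h+\delta=p$, and the
inequality is strict because $p$ is prime. Hence
\[2(m_0+q)=2\nu_0\delta\le2(q+\delta-1)\le(q+1)\delta<p.\]
So $\lambda^{2m_0}D^{2\nu_0}$ survives in $S_{-q}^2$ modulo
$\lambda^{p-2q}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (iv) says that $\ell=1$ and $h=p-1$, and condition (v) says that
$\ell=1$ and $(p,h)=(3,1)$. Propositions \ref{case1}, \ref{case2},
\ref{case3} and \ref{case4} cover all cases, and show that freeness
implies one of (i)--(v).

Conversely, (i) implies freeness by Proposition~\ref{case1}. Under (ii) or
(iii) we have $a=1$, so Proposition~\ref{case4} applies by \eqref{ell}.
Suppose (iv) or (v) holds. If $\delta=0$ we are in case (i). If $a=1$ then
$h\ne1$ by \eqref{a}, and we are in case (ii). If $a\ge2$ then \eqref{ell}
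is negative, and Proposition~\ref{case3} applies.
\end{proof}

\section{Computing the deficiency}

Suppose $\ch(K)=p$. We use the description of $L/K$ in \cite[\S2]{p2}. Let
$W(U,V)=(U^p+V^p-(U+V)^p)/p\in\Z[U,V]$ if $G$ is cyclic, and let $W=0$
otherwise. Then $M=K(x_1)$ and $L=M(x_2)$, where
\[x_1^p-x_1=\beta,\qquad x_2^p-x_2=\alpha+W(x_1,\beta),\]
with $\alpha,\beta\in K$ and $v_K(\beta)=-b_1$. We take $\sigma$ and $\tau$
with $\sigma x_1=x_1+1$, $\sigma x_2=x_2+W(x_1,1)$ and $\tau x_2=x_2+1$.
Since $K=K^p(\beta)$, after changing $x_2$ by an element of $K$ we have
\[\alpha=\alpha_0+\sum_{k=1}^{p-1}\mu_k^p\beta^k,\qquad
\alpha_0\in\F,\quad\mu_k\in K.\]
Put $e_k=-v_K(\mu_k^p\beta^k)$ for $1\le k<p$. Put $e_p=pb_1$ if $G$ is
cyclic and $e_p=-\infty$ otherwise. The largest upper break of $L/K$ is
$u_2=\max\{e_1,\dots,e_p\}$, and $b_2=pu_2-(p-1)b_1$. Define
\[e_*=\max\{e_2,\dots,e_p\}.\]

\begin{prop} \label{AS}
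We have $\delta=\max\{0,\,pe_*-b_2\}$.
\end{prop}

\begin{proof}
Let $y=x_2-\sum_k\mu_kx_1^k$. Then
\[y^p-y=\alpha_0+W(x_1,\beta)+\sum_{k=1}^{p-1}\mu_kx_1^k
-\sum_{k=1}^{p-1}\mu_k^p\big((x_1+\beta)^k-\beta^k\big).\]
The terms after $\alpha_0$ have $M$-valuations $(p-1)b_1-pe_p$, $-e_k$ and
$(p-1)b_1-pe_k$, all of which are at least $-b_2$. Hence $v_L(y)\ge-b_2$,
and equality holds because $\Delta y=1$. We have $\sigma y=y+\zeta$, where
\[\zeta=-\mu_1-\sum_{k=2}^{p-1}\mu_k\big((x_1+1)^k-x_1^k\big)+W(x_1,1).\]
The terms after $-\mu_1$ have $M$-valuations $b_1-e_k$ for $2\le k\le p$.
The finite ones are distinct and prime to $p$. So the maximum of
$v_M(\zeta+\mu)$ for $\mu\in K$ is $b_1-e_*$. By Newton's formula,
$\sigma\tau^{[\mu]}(my^j)=\sigma(m)(y+\zeta+\mu)^j$ for $m\in M$ and
$0\le j<p$. Therefore
\[\hat v_L(\sigma\tau^{[\mu]}-1)\le\min\{pb_1,\,b_2+v_L(\zeta+\mu)\},\]
with equality when the right side is positive. It follows that
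$b_*=\min\{pb_1,\,b_2+p(b_1-e_*)\}$.
\end{proof}

\begin{cor} \label{explicit}
Let $K$ have odd characteristic $p$ and let $L/K$ be any totally ramified
Galois extension of degree $p^2$. Then $\OO_L$ is free over its associated
order if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $pe_*<b_2$ and $h\mid p^2-1$.
\item $pe_*=b_2+1$ and $h=p-1$.
\item $p=5$, $5e_*=b_2+3$ and $h=2$.
\end{enumerate}
\end{cor}

\begin{remark}
The inequality $pe_*<b_2$ is the sufficient condition for a scaffold given
in \cite{p2}. It is shown there to be necessary for $p=3$, and the authors
suggest that the same is true for every odd $p$. Propositions \ref{iff}
and \ref{AS} confirm this for scaffolds in the sense of \cite{bce}.
\end{remark}

\section{Concluding remarks}

We first note that each of cases (ii)--(v) of Theorem~\ref{main} contains
extensions covered by no other case. Let $K=\F((t))$ with
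$\omega\in\F\smallsetminus\F_p$, and consider the $C_p^2$-extension given by
\[x_1^p-x_1=t^{-b},\qquad x_2^p-x_2=\omega^pt^{-b}+t^{-1},\]
where $2\le b\le p-1$. It has the single break $b$, and $\delta=p-b$. Its
valuation ring is free if and only if $b=p-1$ or $(p,b)=(5,2)$.

For (iv) and (v), let $K/\Q_p$ be finite with ramification index $e$, where
$e=2p-1$ or $(p,e)=(3,7)$. Let $L$ be the compositum of $K$ with the
degree-$p^2$ layer of the cyclotomic $\Z_p$-extension of $\Q_p$. Then
$b_1=e$, $b_2=(p+1)e$ and $\epsilon=e$. The inequality $b_*>b_1$ would
require $\mu\Delta$ to cancel the symbol of $\sigma-1$, which is impossible
since $b_1\not\equiv b_2\pmod{p^2}$. So $\delta=(p-1)e$. The proof that
\eqref{crit} holds in Proposition~\ref{case3} did not use
indecomposability, so $\OO_L$ is free.

Next, it is essential that the exponent $\mu$ range over $K$ rather than
$\F$. In characteristic $p$ let $b=p^2+1$ and $\beta=t^{-b}$, and consider the
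$C_p^2$-extensions with $\alpha=(\omega+t)^p\beta$ and
$\alpha=(\omega+t)^p\beta+t^{-p-2}$. Both have the single break $b$. By
\cite[\S4]{EK}, both have refined breaks $b$ and $b+p^2$ in the sense of that
paper. Their deficiencies are $0$ and $2p-1$, so the first valuation ring is
free and the second is not.

Finally, we do not have a complete criterion for $n\ge3$, or for ideals other
than $\OO_L$. In characteristic $p$, Theorem~\ref{general} restricts the
search to the ramification data allowed by scaffolds. Cases (ii) and (iii)
show that any such criterion will have to admit extensions with no scaffold.

\end{document}
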